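\documentclass[showkeys,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}
\title{Warped extra dimensions can mimic dark energy exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Villani has argued, from a luminosity distance computed to second order in the redshift, that dust and a dynamical $n$-sphere of extra dimensions can imitate Dark Energy. We prove that the imitation can be exact if the scale factor depends on the position in the extra dimensions. For every $n\ge2$ and every closed internal manifold, including $S^n$, we construct globally hyperbolic solutions with only dust and no cosmological constant that contain a totally geodesic flat $\Lambda$CDM Universe, up to any prescribed redshift. More generally, an analytic scale factor $a(t)$ on a compact interval can be obtained in this way if and only if $\ddot\beta+(3\ddot a/na)\beta=0$ has a solution without zeros there. The warping is necessary. Without it, a flat Universe that has been expanding for half a Hubble time has jerk $j\ge2-q+q^2$, for any number and any geometry of the extra dimensions, and so it misses $\Lambda$CDM at third order. For unwarped models we also find optimal bounds on the luminosity distance and on the age.
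\end{abstract}
\keywords{Gravity, higher dimensional; Cosmology; Dark Energy}
\maketitle

\section{Introduction}

The flat $\Lambda$CDM model describes the late expansion of the Universe with pressureless matter, $\Omega_m\approx0.3$, and a cosmological constant, $\Omega_\Lambda\approx0.7$ \cite{planck}. The second ingredient is not understood, and many substitutes have been studied, from scalar fields to modified gravitational Lagrangians \cite{review}.

Extra dimensions offer a substitute that needs no new matter. Gu and Hwang showed that their evolution can accelerate a dust Universe \cite{gu}, and Cline and Vinet pointed out the resulting conflict with the constancy of Newton's constant \cite{cline}. Later models obtain realistic histories by adding a fluid with negative pressure \cite{pahwa,akarsu}. Villani \cite{villani} returned to pure dust, with a Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric times a round $n$-sphere. He computed the luminosity distance to second order in the redshift and fitted it to supernovae; see also the sequel \cite{villani2}. A separate line of work constrains acceleration in the Einstein frame \cite{tw,sw,rt,tonioni}. Those results concern a rescaled metric. Here, as in \cite{gu,villani}, we use the metric measured by the comoving matter.

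The work closest to our construction is that of Niedermann, Schneider, Hofmann and Khoury \cite{string}. They showed that a FLRW brane of codimension two couples to Einstein-Rosen waves \cite{er}, and they noted that incoming waves affect its expansion. Their brane has induced gravity and an azimuthal pressure, their bulk is infinite, and they evolve chosen data numerically. The Campbell-Magaard theorem embeds any analytic 4d metric locally in a 5d vacuum \cite{seahra}, but in general with extrinsic curvature, so that free particles leave it. The idea of tuning inhomogeneous dust to the observations is familiar from Lema\^itre-Tolman models \cite{mhe}, which give up the homogeneity of ordinary space.

In this paper, we determine how far dust and extra dimensions can imitate Dark Energy. Our main result is a necessary and sufficient condition for an expansion history to occur exactly, on a homogeneous and isotropic 4d submanifold that is totally geodesic. The $\Lambda$CDM history satisfies it up to any redshift. We also show that flat unwarped models, including the flat model of \cite{villani}, stop at second order. To our knowledge, both results are new.

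Ours is an existence result, and we do not propose it as a realistic model. The incoming waves are tuned to the history. Two of the extra dimensions have cosmological size, as does the sphere of \cite{villani}, whose fitted curvature corresponds to a radius of about $90$ Gpc. We make no claim about local tests of gravity.

Section \ref{sec:metric} contains the field equations. In Section \ref{sec:DE} we state and prove the main result. Section \ref{sec:lum} treats the luminosity distance with and without warping, Section \ref{sec:comp} compares the bounds with $\Lambda$CDM, and Section \ref{sec:con} concludes.

\section{Metric and Friedmann equations}
\label{sec:metric}

We work in $4+n$ dimensions, with signature $(-,+,\dots,+)$ and unit speed of light. The only source is dust, $T_{AB}=\rho\,u_Au_B$. If $G$ is the higher dimensional gravitational constant, the Einstein equations are
\begin{equation}\label{eq:ein}
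R_{AB}=\mu\,[g_{AB}+(n+2)u_Au_B],\qquad \mu=\frac{8\pi G\rho}{n+2}.
\end{equation}
We consider metrics of the form
\begin{equation}\label{eq:met}
ds^2=-dt^2+A(t,y)^2\,d\mathbf x^2+g_{ij}(t,y)\,dy^idy^j,\qquad u=\partial_t,
\end{equation}
where $\mathbf x\in\mathbb R^3$ and $y$ labels the extra dimensions. The metric is \emph{unwarped} if $A$ does not depend on $y$, and \emph{warped} otherwise.

Fix a point $y_0$. At this point put $a=A$, $H=\dot a/a$, $b=(\det g_{ij})^{1/2n}$ and $\theta=n\dot b/b$, and let $\sigma^2$ be the squared norm of the trace-free part of $\dot g_{ij}/2$. The $tt$ component of \eqref{eq:ein} and the conservation of mass give
\begin{equation}\label{eq:ray}
3\frac{\ddot a}{a}+n\frac{\ddot b}{b}+\sigma^2=-(n+1)\mu,\qquad \dot\mu=-(3H+\theta)\mu .
\end{equation}
In the unwarped case, the components along $\mathbf x$ give
\begin{equation}\label{eq:ext}
\dot H+3H^2+H\theta+\frac{2\kappa}{a^2}=\mu ,
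\end{equation}
where for the moment we allow a curvature $\kappa$ of ordinary space. For a round sphere of radius $R\propto b$ we have $\sigma=0$, and the Hamiltonian constraint is
\begin{equation}\label{eq:ham}
H^2+\frac{\kappa}{a^2}+H\theta+\frac{n-1}{6n}\,\theta^2+\frac{n(n-1)}{6R^2}=\frac{8\pi G\rho}{3}.
\end{equation}

For the sphere these equations agree with \cite{cline}. The equations printed in \cite{villani} differ in several signs and coefficients, including the sign of $H\theta$ in the acceleration equation, and the difference matters. With $q=-\ddot a/(aH^2)$ and $\Omega=8\pi G\rho/(3H^2)$, equation \eqref{eq:ext} reads
\begin{equation}
q=2+\frac{2\kappa}{a^2H^2}+\frac{\theta}{H}-\frac{3\Omega}{n+2}.
\end{equation}
The central values fitted in \cite{villani} are $n=3.6$, $\Omega=0.38$, $\kappa/(aH)^2=0.30$ and $\theta/H=-3.6\times20.7/71.9$. They give $q_0\approx+1.4$, a decelerating Universe. We therefore do not use that fit. From now on $\kappa=0$.

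\section{Warped extra dimensions as dark energy}
\label{sec:DE}

Let $a(t)>0$ be given on $I=[t_1,t_0]$, with $a(t_0)=1$, and let $M$ be a closed connected $n$-manifold. We say that $a$ is \emph{realized on $M$} if there is a solution of \eqref{eq:ein} with $\rho\ge0$ and the following properties.
\begin{itemize}
\item It is globally hyperbolic, with Cauchy surface $\mathbb R^3\times M$, and invariant under the Euclidean group of $\mathbb R^3$.
\item It contains a totally geodesic submanifold $\mathcal U=I\times\mathbb R^3$ with induced metric $-dt^2+a(t)^2d\mathbf x^2$.
\item Near $\mathcal U$ it is smooth and has the form \eqref{eq:met}, with $\rho>0$ and $\mathcal U=\{y=y_0\}$.
\end{itemize}
Away from $\mathcal U$ we allow the density to jump at the surface of a body of dust, as in the Oppenheimer-Snyder solution \cite{os}. The first and second fundamental forms must be continuous there, so that there is no surface layer.

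\begin{theorem}\label{th:main}
Let $n\ge2$ and let $a$ be real analytic on $I$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The equation
\begin{equation}\label{eq:jac}
\ddot\beta+P\beta=0,\qquad P=\frac{3}{n}\frac{\ddot a}{a},
\end{equation}
has a solution without zeros on $I$.
\item[(b)] The history $a$ is realized on some $M$.
\item[(c)] The history $a$ is realized on every $M$, with any prescribed present density $\rho_0>0$ on $\mathcal U$.
\end{enumerate}
\end{theorem}

Clearly (c) implies (b). That (b) implies (a) is the usual focusing argument. By \eqref{eq:ray}, the positive function $b$ satisfies $\ddot b+Pb\le0$. Let $\beta$ solve \eqref{eq:jac} with the same data as $b$ at $t_1$. As long as $\beta>0$,
\begin{equation}\label{eq:sturm}
\frac{d}{dt}(\dot\beta b-\beta\dot b)=-\beta\,(\ddot b+Pb)\ge0 .
\end{equation}
Thus $\beta/b$ does not decrease, and $\beta\ge b>0$ on all of $I$.

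The rest of this Section proves that (a) implies (c). We work outward from $\mathcal U$: we build a tube of dust around it, surround the tube with vacuum waves, and finally close the extra dimensions.

\subsection{The extra dimensions at the observer}

Let $\mu_0=8\pi G\rho_0/(n+2)$. We first find a positive solution of
\begin{equation}\label{eq:axis}
3\frac{\ddot a}{a}+n\frac{\ddot b}{b}=-\frac{(n+1)\mu_0}{a^3b^n},\qquad b(t_0)=1 .
\end{equation}
Take $\beta>0$ from (a), with $\beta(t_0)=1$. Put $b=\beta F$ and $T=\int_t^{t_0}\beta^{-2}dt$, so that $T$ ranges over an interval $[0,T_1]$. Then \eqref{eq:axis} becomes
\begin{equation}
\frac{d^2F}{dT^2}=-C\,F^{1-n},\qquad C=\frac{n+1}{n}\,\frac{\mu_0\,\beta^{4-n}}{a^3}>0 .
\end{equation}
Choose $F=1$ and $dF/dT>T_1\max C$ at $T=0$. While $F\ge1$ we have $d^2F/dT^2\ge-\max C$, so $F$ increases on the whole interval. Hence $b$ is positive and analytic on $I$. Both $a$ and $b$ extend, with these properties, to a compact interval $I'$ containing $I$ in its interior.

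\subsection{A tube of dust}

Near $\mathcal U$ we take the extra dimensions to be a disc, with polar coordinates $(\chi,\phi)$, times a flat torus $T^{n-2}$ with coordinates $\mathbf w$:
\begin{equation}\label{eq:tube}
ds^2=-dt^2+X^2d\chi^2+e^{2\psi_0}d\phi^2+e^{2\psi_1}d\mathbf x^2+e^{2\psi_2}d\mathbf w^2 .
\end{equation}
All functions depend on $(t,\chi)$, and for $n=2$ the terms with $\psi_2$ are omitted. Define
\begin{equation}
Y=3\psi_1+(n-2)\psi_2,\qquad W=e^{\psi_0+Y},\qquad V=XW .
\end{equation}
We take dust at rest with $\mu=\mu_0\chi/V$, so that its stress tensor is conserved. The components of \eqref{eq:ein} along $\phi$, $\mathbf x$, $\mathbf w$ and $t$ are
\begin{align}
\partial_t(V\dot\psi_\alpha)-\partial_\chi\!\left(\frac{W^2}{V}\,\partial_\chi\psi_\alpha\right)&=\mu_0\chi,\qquad \alpha=0,1,2,\label{eq:wave}\\
\partial_t^2\ln V+\frac{\dot X^2}{X^2}+\dot\psi_0^2+3\dot\psi_1^2+(n-2)\dot\psi_2^2&=-(n+1)\mu .\label{eq:tt}
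\end{align}
We shall solve them on all of $I'$, for small $\chi$, with $\psi_1=\ln a$ on the axis $\chi=0$. The $t\chi$ and $\chi\chi$ components will then follow from the Bianchi identity.

\paragraph{Integral equations.}
Write $\psi_0=\ln\chi+\lambda$, $V=\chi e^\omega$ and $\chi=\delta s$, where $\delta$ is a small parameter. Introduce the functions of time
\begin{equation}
\bar\psi_1=\ln a,\qquad \bar\psi_2=\bar\lambda=\ln b,\qquad \bar\omega=\ln(a^3b^n),\qquad \bar Y=\ln(a^3b^{n-2}),
\end{equation}
the operators $Jv=\int_{t_0}^tv\,dt$ and $Qv=2s^{-2}\int_0^s s\,v\,ds$, and the expressions
\begin{align}
\Phi_\alpha&=\frac1s\,\partial_t\!\int_0^s s\,e^\omega\dot\psi_\alpha\,ds-\frac{\mu_0s}{2},\\
N&=(\dot\omega-\dot\lambda-\dot Y)^2+\dot\lambda^2+3\dot\psi_1^2+(n-2)\dot\psi_2^2+(n+1)\mu_0e^{-\omega}.
\end{align}
Let $\bar N$ be the value of $N$ on the barred functions. Equation \eqref{eq:tt} says that $\ddot\omega+N=0$, and \eqref{eq:axis} says that $\ddot{\bar\omega}+\bar N=0$. Consider the system
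\begin{subequations}\label{eq:sys}
\begin{align}
\psi_i-\bar\psi_i&=\delta^2\int_0^s e^{\omega-2\lambda-2Y}\,\Phi_i\,ds,\qquad i=1,2,\label{eq:sysa}\\
\omega-\bar\omega&=-J^2(N-\bar N),\label{eq:sysb}\\
e^{2\lambda}&=Q\!\left[e^{\omega-2Y}\big(e^{\bar Y}+\delta^2s\,\Phi_0\big)\right].\label{eq:sysc}
\end{align}
\end{subequations}
Equation \eqref{eq:sysb} implies \eqref{eq:tt}. The other two give
\begin{equation}
\frac{W^2}{V}\,\partial_\chi\psi_i=\delta^2s\,\Phi_i,\qquad \frac{W^2}{V}\,\partial_\chi\psi_0=e^{\bar Y}+\delta^2s\,\Phi_0,
\end{equation}
and the $\chi$ derivatives of these relations are \eqref{eq:wave}. For $\delta=0$ the barred functions solve \eqref{eq:sys}.

\paragraph{Function space.}
We use a version of the classical method of majorants. Fix $\eta>0$, and let $\mathcal B$ be the Banach space of series $v=\sum_{k\ge0}v_k(t)s^k$ with finite norm
\begin{equation}
\|v\|=\sum_{k,l\ge0}\frac{k!}{(k+l)!}\,\eta^l\,\sup_{I'}|\partial_t^lv_k| .
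\end{equation}
The Leibniz rule and the inequality
\begin{equation}
\binom{k_1+l_1}{k_1}\binom{k_2+l_2}{k_2}\le\binom{k_1+k_2+l_1+l_2}{k_1+k_2}
\end{equation}
give $\|v\tilde v\|\le\|v\|\|\tilde v\|$, so $\mathcal B$ is a Banach algebra. So is $\mathcal B^1=\{v:v,\dot v\in\mathcal B\}$, with norm $\|v\|+\|\dot v\|$. Since $|\partial_t^lv_k|\le\|v\|\,l!\,(2/\eta)^l2^k$, every element is analytic in $(t,s)$ for $t\in I'$ and $|s|<1/2$. Conversely, any finite set of analytic functions of $t$ lies in $\mathcal B^1$ when $\eta$ is small.

Three estimates follow directly from the norm.
\begin{itemize}
\item $Q$ multiplies $v_k$ by $2/(k+2)$, so it is bounded on $\mathcal B$ and on $\mathcal B^1$.
\item $\|Jv\|\le(|I'|+\eta)\|v\|$, so $J$ is bounded from $\mathcal B$ to $\mathcal B^1$.
\item Suppose that $S$ sends $v_ks^k$ to $c_kv_ks^{k+1}$, with $|c_k|\le2/(k+1)$. Then $\|Sv\|\le2\|v\|$ and $\|\partial_tSv\|\le2\|v\|/\eta$, so $S$ is bounded from $\mathcal B$ to $\mathcal B^1$. This covers $\int_0^sv\,ds$, $s^{-1}\int_0^s s\,v\,ds$ and $Q(sv)$.
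\end{itemize}
Take the unknowns $(\psi_1,\psi_2,\omega,\lambda)$ in the subspace of $\mathcal B^1$ that is even in $s$. Then $N$ and $\Phi_\alpha$ lie in $\mathcal B$, and $\Phi_\alpha$ is odd. Both sides of each equation in \eqref{eq:sys} are therefore smooth functions of the unknowns and of $\delta^2$, with values in the same even subspace.

\paragraph{Solution.}
Linearize \eqref{eq:sys} at $\delta=0$ around the barred functions. There $\dot\omega-\dot\lambda-\dot Y=\dot\lambda=h$, where $h=\dot b/b$, so the variation of $\lambda$ cancels from the variation of $N$. The linearization is then triangular in the order $(\psi_i,\omega,\lambda)$. Its diagonal blocks are the identity, the operator
\begin{equation}
\zeta\mapsto\zeta+J^2\big(2h\dot\zeta-m\zeta\big),\qquad m=\frac{(n+1)\mu_0}{a^3b^n},
\end{equation}
and multiplication by $2b^2$.

Only the middle block needs comment. Its preimage of $v\in\mathcal B^1$ is $v+\zeta_1$, where
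\begin{equation}
\ddot\zeta_1+2h\dot\zeta_1-m\zeta_1=-2h\dot v+mv,\qquad \zeta_1(t_0)=\dot\zeta_1(t_0)=0 .
\end{equation}
Variation of constants expresses $\zeta_1$ through $J$ and multiplication by fixed analytic functions of $t$. We choose $\eta$ so small that these functions, $\ln a$ and $\ln b$ lie in $\mathcal B^1$. All the blocks then have bounded inverses, and the implicit function theorem solves \eqref{eq:sys} for some $\delta>0$.

On the axis, \eqref{eq:sysa} gives $\psi_1=\ln a$ and $Y=\bar Y$. Equation \eqref{eq:sysb} gives $\omega=0$ at $t_0$, so the present density is $\rho_0$. Equation \eqref{eq:sysc} gives $X=e^{\omega-\lambda-Y}=e^\lambda$ on the axis. Since all the unknowns are even, the metric is analytic in the coordinates $y^1=\chi\cos\phi$, $y^2=\chi\sin\phi$. In particular there is no conical singularity.

\paragraph{The two remaining equations.}
Let $E_{AB}$ be the difference between the two sides of \eqref{eq:ein}, and let $e=X^{-1}\partial_\chi$. By \eqref{eq:wave}, \eqref{eq:tt} and the reflection symmetries, only $E_0=E(\partial_t,e)$ and $E_1=E(e,e)$ can be nonzero. Both are analytic in $\chi$ at the axis. The Bianchi identity and the conservation of the dust say that $E_{AB}-\frac12E^C{}_C\,g_{AB}$ is divergence free, that is,
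\begin{equation}
\partial_\chi(WE_0)=\frac{W}{2X}\,\partial_t(X^2E_1),\qquad
\partial_\chi(W^2E_1)=\frac{2W}{X}\,\partial_t(X^2WE_0).
\end{equation}
Now $W/\chi$ is analytic and positive. Hence, if $E_0$ and $E_1$ are $O(\chi^k)$ for some $k\ge0$, these equations make them $O(\chi^{k+1})$. They vanish to all orders, and so identically.

The submanifold $\mathcal U=\{\chi=0,\ \mathbf w=0,\ t\in I\}$ has the required induced metric. It is totally geodesic because it is a component of the fixed set of the isometry $(y^1,y^2,\mathbf w)\mapsto-(y^1,y^2,\mathbf w)$.

\subsection{The vacuum around the tube}

The tube alone is not enough, because the light cones of $\mathcal U$ leave it. We cut it at a wall $\chi=\chi_1$ and continue with vacuum. Near the axis $\dot W=O(\chi)$ and $X^{-1}\partial_\chi W=e^{\bar Y}+O(\chi^2)$. We can therefore take $\chi_1$ so small that, on the wall, $dW$ is spacelike and $W$ increases outward. We also take it so small that radial light rays leaving the axis at times in $I$, toward the future or the past, reach the wall at times interior to $I'$.

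No momentum or stress crosses the wall, so its two fundamental forms satisfy the vacuum constraints. They are analytic. The Cauchy-Kovalevskaya theorem in Gaussian normal coordinates then gives a vacuum solution just outside the wall, with the same fundamental forms and the same symmetries.

In vacuum $\nabla^A(W\nabla_A\psi_\alpha)=0$ on the two-dimensional base. Summing with multiplicities gives $\Box W=0$. Thus $r=W$ and its conjugate $\tau$ are isothermal coordinates near the wall, and the metric takes the Einstein-Rosen form
\begin{equation}\label{eq:ER}
ds^2=e^{2(\nu-Y)}(-d\tau^2+dr^2)+r^2e^{-2Y}d\phi^2+e^{2\psi_1}d\mathbf x^2+e^{2\psi_2}d\mathbf w^2 .
\end{equation}
Let $\psi=(\psi_1,\psi_2)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear form with $\langle\psi,\psi\rangle=Y^2+3\psi_1^2+(n-2)\psi_2^2$. The vacuum equations are
\begin{align}
\psi_{\tau\tau}&=\psi_{rr}+\frac{\psi_r}{r},\label{eq:lin}\\
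\nu_r&=\frac r2\big(\langle\psi_\tau,\psi_\tau\rangle+\langle\psi_r,\psi_r\rangle\big),\qquad \nu_\tau=r\langle\psi_\tau,\psi_r\rangle .\label{eq:nu}
\end{align}
Equation \eqref{eq:nu} is the trace-free part of the equations on the base. The trace follows from the Bianchi identity, since $dW\ne0$. For $n=2$ these are equations (11) of \cite{string}.

The wall is a timelike curve $\Gamma$ in the $(\tau,r)$ plane. Let $\mathcal D$ be the triangle on its outer side, bounded by $\Gamma$ and by the two null segments that join its endpoints to a tip $(\tau_*,r_*)$. On $\mathcal D$ we have $r\ge\min_\Gamma r>0$. Exchange the roles of $\tau$ and $r$. Then \eqref{eq:lin} is a \emph{linear} wave equation with smooth coefficients, $\Gamma$ is a Cauchy curve, and $\mathcal D$ is its domain of dependence. The solution therefore extends smoothly to all of $\mathcal D$, however large the data are. Equation \eqref{eq:lin} is the integrability condition of \eqref{eq:nu}, so $\nu$ extends as well.

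Choose a spacelike curve from the axis to the tip that has constant $t$ near the axis and $\tau=\tau_*$ near the tip. It defines a spacelike hypersurface $\Sigma_0$. By our choice of $\chi_1$, the light rays from any point of $\mathcal U$ toward $\Sigma_0$ meet it before the tip, without leaving the tube and $\mathcal D$. Hence $\mathcal U$ lies in the domain of dependence of $\Sigma_0$.

\subsection{Closing the extra dimensions}

It remains to extend the data on $\Sigma_0$ to $\mathbb R^3\times M$. This does not change the domain of dependence of $\Sigma_0$.

First extend $\psi$ and $\psi_\tau$ smoothly along $\tau=\tau_*$, so that they vanish at large $r$, and define $\nu$ and $\nu_\tau$ by \eqref{eq:nu}. These are vacuum data, and \eqref{eq:lin} and \eqref{eq:nu} give their development near the slice. At large $r$ they are flat. The extrinsic curvature $K$ is zero there, and the spatial metric is
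\begin{equation}
\gamma=d\ell^2+f(\ell)^2d\phi^2+d\mathbf w^2+d\mathbf x^2,
\end{equation}
with $f$ linear and increasing.

Further out we keep this form of $\gamma$, but change $f$ and set $K=\vartheta(\ell)\gamma$. The use of a large $K$ of this kind to accommodate any topology goes back to Witt \cite{witt}. Let $d=n+3$, and let $\mathcal R=-2f''/f$ be the scalar curvature of $\gamma$. The constraints define an energy density $\mathcal E$ and a momentum density $\mathcal J$ with
\begin{equation}
16\pi G\,\mathcal E=\mathcal R+d(d-1)\vartheta^2,\qquad 16\pi G\,|\mathcal J|=2(d-1)|\vartheta'| .
\end{equation}
We make three successive choices.
\begin{enumerate}
\item Keep $f$ increasing, with $f''<0$ on an interval $(\ell_1,\ell_2)$ of the flat region and $f''=0$ elsewhere. On a compact subinterval, where $\mathcal R$ has a positive lower bound, raise $\vartheta$ smoothly from $0$ to a small constant $\vartheta_1>0$, with $2(d-1)|\vartheta'|<\mathcal R$.
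\item Between $\ell_2$ and $\ell_3=\ell_2+2/\vartheta_1$, let $1/\vartheta$ decrease smoothly to a constant $1/\vartheta_2$, with slope at most $1$ in modulus. This is possible for every $\vartheta_2>\vartheta_1$. Here $|\vartheta'|\le\vartheta^2$, so $|\mathcal J|<\mathcal E$ because $d>2$.
\item The internal region $\ell\le\ell_3$ is diffeomorphic to $D^2\times T^{n-2}$. This manifold embeds in $\mathbb R^n$, and hence in $M$. Extend its metric smoothly to the rest of $M$, keep $d\mathbf x^2$ as a product factor, and set $K=\vartheta_2\gamma$. Then $\mathcal J=0$ there. The extension does not depend on $\vartheta_2$, so a large $\vartheta_2$ makes $\mathcal E>0$.
\end{enumerate}
In the modified region $\mathcal E\ge0$, and $|\mathcal J|<\mathcal E$ on the support of $\mathcal J$. The data are thus those of smooth dust, with velocity $\mathbf v=\mathcal J/\mathcal E$ and density $\rho=\mathcal E(1-|\mathbf v|^2)$. We put $\mathbf v=0$ where $\mathcal J=0$.

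Smooth Einstein-dust data with non-negative density, and with a velocity field extended smoothly through the vacuum, have a unique local development \cite{cbf}; the hyperbolic reduction does not depend on the dimension. The development of our outer data inherits the Euclidean symmetry. It is flat where it overlaps the Einstein-Rosen region, so the two solutions join. In their union with the tube, the domain of dependence of $\mathbb R^3\times M$ is globally hyperbolic and contains $\mathcal U$. This proves Theorem \ref{th:main}. \hfill$\square$

\section{Luminosity distance}
\label{sec:lum}

As in \cite{villani}, we assume the 4d flux law, so that
\begin{equation}\label{eq:lum}
L(z)=(1+z)\int_0^z\frac{dz'}{H(z')}
=\frac{z}{H_0}\left[1+\frac{1-q_0}{2}\,z-\frac{1-q_0-3q_0^2+j_0}{6}\,z^2+O(z^3)\right],
\end{equation}
where $j=\dddot a/(aH^3)$ is the jerk \cite{visser}. Flat $\Lambda$CDM has $j=1$ at all times.

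\subsection{Warped models}

Since $\mathcal U$ is totally geodesic, free particles and light rays that start tangent to it remain in it. No confining force is needed for this. Their redshifts and distances are those of the FLRW metric with scale factor $a$.

\begin{corollary}\label{cor}
Let $n\ge2$, $0<\Omega_\Lambda\le0.99$, $\rho_0>0$ and $z_{\max}<\infty$. There is a dust solution with internal manifold $S^n$, present density $\rho_0$ and no cosmological constant such that, on $\mathcal U$,
\begin{equation}
H(z)=H_0\sqrt{(1-\Omega_\Lambda)(1+z)^3+\Omega_\Lambda}\qquad\text{for all }0\le z\le z_{\max}.
\end{equation}
In particular, $L(z)$ is exactly that of $\Lambda$CDM on this range.
\end{corollary}

\begin{proof}
Suppose that $P\le k^2$ and $k(t_0-t_1)<\pi$. Then $\cos[k(t-\frac12(t_0+t_1))]$ is positive on $I$ and satisfies $\ddot b+Pb\le0$, so \eqref{eq:sturm} gives (a). For $\Lambda$CDM we have $\ddot a/a\le\Omega_\Lambda H_0^2$, so we may take $k^2=\frac32\Omega_\Lambda H_0^2$. The length of $I$ is less than the age $2\,\mathrm{artanh}\sqrt{\Omega_\Lambda}/(3H_0\sqrt{\Omega_\Lambda})$. Therefore
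\begin{equation}
k(t_0-t_1)<\sqrt{2/3}\;\mathrm{artanh}\sqrt{\Omega_\Lambda}<2.5<\pi .\qedhere
\end{equation}
\end{proof}

The same argument covers every analytic history with $\ddot a/a\le H_0^2$ and $H_0(t_0-t_1)\le2.5$. This leaves ample room for a radiation era or for evolving Dark Energy.

Theorem \ref{th:main} also shows where the imitation ends. For constant $H$, condition (a) says that the number of e-folds is less than $\pi\sqrt{n/3}$. Every smaller number is attained, and no other. Likewise, the infinite future of $\Lambda$CDM cannot be realized, since there $P$ tends to a positive constant.

Finally, the hypothesis $n\ge2$ cannot be dropped. For $n=1$, $\mathcal U$ is a totally geodesic hypersurface with no normal pressure. The Gauss equation then forces its scalar curvature $6H^2(1-q)$ to vanish, so $q=1$ whenever $H\neq0$.

\subsection{Unwarped models}

Without warping, equation \eqref{eq:ext} ties the expansion to the extra dimensions. We allow any internal metric $g_{ij}(t,y)$, homogeneous or not, and work at a point $y_0$ where $\rho>0$. Let $\xi=\ln(1+z)$.

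\begin{theorem}\label{th:bound}
Consider a flat unwarped dust solution with $n\ge1$ and $H>0$.
\begin{enumerate}
\item[(i)] Whenever $\Omega\le(n+1)(n+2)/3$, we have
\begin{equation}\label{eq:jerk}
j\ge2-q+q^2,\qquad\text{or equivalently}\qquad \frac{d^2H}{d\xi^2}\ge3H .
\end{equation}
The condition on $\Omega$ holds automatically if the Universe has been expanding for a time $1/[(n+1)H]$.
\item[(ii)] If $-1<q_0\le0$ and $\Omega_0\le(n+2)(1+q_0)/3$, then \eqref{eq:jerk} holds throughout the past, and
\begin{equation}\label{eq:Hbound}
H\ge H_*\equiv H_0\left[\cosh(\sqrt3\,\xi)+\frac{1+q_0}{\sqrt3}\sinh(\sqrt3\,\xi)\right],\qquad
L(z)\le(1+z)\int_0^z\frac{dz'}{H_*(z')} .
\end{equation}
The age $t_U$ of the Universe satisfies
\begin{equation}\label{eq:age}
H_0t_U\le\frac{\arccos[(1+q_0)/\sqrt3]}{\sqrt{3-(1+q_0)^2}} .
\end{equation}
\item[(iii)] For each $-1<q_0\le0$, round spheres approach all these bounds as $n\to\infty$ and $\Omega_0\to0$.
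\end{enumerate}
\end{theorem}

\begin{proof}
Put $\epsilon=1+q$ and $U=\mu/H^2=3\Omega/(n+2)$. A prime now denotes $d/d\xi=-H^{-1}d/dt$, so that $H'=\epsilon H$. Equation \eqref{eq:ext} gives $\theta/H=U+\epsilon-3$. Substituting this into \eqref{eq:ray}, we obtain
\begin{subequations}\label{eq:dyn}
\begin{align}
U'&=U(U-\epsilon),\\
\frac{H''}{H}=\epsilon'+\epsilon^2&=3+U(n+1-U)+\frac{(U+\epsilon-3)^2}{n}+\frac{\sigma^2}{H^2}.
\end{align}
\end{subequations}

(i) If $U\le n+1$, then $H''\ge3H$. The identity $j=H''/H-1-q+q^2$ gives the other form of \eqref{eq:jerk}. Equation \eqref{eq:ext} and the conservation of mass also give
\begin{equation}
\frac{d}{dt}\left(\frac H\mu\right)=1 .
\end{equation}
If $H$ has been positive for a time $\Delta t$, it follows that $H/\mu\ge\Delta t$, that is, $U\le1/(H\Delta t)$.

(ii) At $\xi=0$ we have $0<U\le\epsilon\le1$. As long as $U\le\epsilon$, the function $U$ does not increase, so $U\le1$. At a point where $U=\epsilon\le1$, equations \eqref{eq:dyn} give
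\begin{equation}
(\epsilon-U)'\ge\frac{(n+3-2U)\,[3+(n-2)U]}{n}>0 .
\end{equation}
Hence $U\le\epsilon$ and $U\le1$ persist for all $\xi\ge0$, and (i) applies. Since $H$ and $H_*$ have the same data at $\xi=0$,
\begin{equation}
H(\xi)-H_*(\xi)=\frac1{\sqrt3}\int_0^\xi\sinh[\sqrt3(\xi-\tilde\xi)]\,(H''-3H)(\tilde\xi)\,d\tilde\xi\ge0 .
\end{equation}
This proves \eqref{eq:Hbound}. The age is at most $\int_0^\infty d\xi/H_*$, which gives \eqref{eq:age}.

(iii) For a round sphere with $n\ge2$, the constraint \eqref{eq:ham} reads
\begin{equation}
\frac{n(n-1)}{R^2H^2}=2(n+2)U+3-(U+\epsilon)^2+\frac{(U+\epsilon-3)^2}{n}.
\end{equation}
The right side is positive for $0<U\le\epsilon\le1$, so all such initial values occur. They evolve by \eqref{eq:dyn} with $\sigma=0$. As $n\to\infty$ and $\Omega_0\to0$, we have $nU\le nU_0\to0$, and the equation for $\epsilon$ tends to $\epsilon'+\epsilon^2=3$. By continuous dependence on parameters, $j_0\to2-q_0+q_0^2$ and $H\to H_*$ uniformly on bounded ranges of $\xi$. The distances converge, and so does the age, by dominated convergence.
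\end{proof}

Since $2-q+q^2\ge7/4$ for every $q$, none of these models has $j=1$. By \eqref{eq:lum}, they can reproduce the $z^2$ term of the $\Lambda$CDM luminosity distance, but then not the $z^3$ term.

\section{Comparison with the $\Lambda$CDM values}
\label{sec:comp}

We perform no fit, and only evaluate the formulas above. Take $\Omega_m=0.3$, so that $q_0=-0.55$. The density condition of Theorem \ref{th:bound}(ii) becomes $\Omega_0\le0.15\,(n+2)$, which $\Omega_0=0.3$ satisfies for every $n\ge1$. The results are in Table \ref{tab}. The warped solutions of Corollary \ref{cor} coincide with $\Lambda$CDM on the whole range $z\le z_{\max}$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
 & $q_0$ & $j_0$ & $H(z=1)/H_0$ & $H_0t_U$\\
\hline
Flat $\Lambda$CDM & $-0.55$ & $1$ & $1.76$ & $0.96$\\
Flat unwarped dust models & $-0.55$ & $\ge2.85$ & $\ge2.20$ & $\le0.79$
\end{tabular}
\caption{$\Lambda$CDM compared with the bounds of Theorem \ref{th:bound}.}
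\label{tab}
\end{table}

Changing $H_0$ or $q_0$ does not remove the discrepancy. If \eqref{eq:jerk} holds for $0\le z\le3$, the comparison argument of part (ii), started at $z=1$ in both directions, gives
\begin{equation}
H(z=0)+H(z=3)\ge2\cosh(\sqrt3\ln2)\,H(z=1).
\end{equation}
For $\Lambda$CDM the left side is $5.46\,H_0$ and the right side is $6.38\,H_0$. Any such unwarped model must therefore differ from $\Lambda$CDM by more than $7\%$ at one of these three redshifts.

\section{Conclusion}
\label{sec:con}

Dust and extra dimensions can reproduce the expansion attributed to Dark Energy exactly. Two extra dimensions suffice, and their topology is arbitrary. For an analytic history on a finite interval, the only obstruction is the focusing described by \eqref{eq:jac}, and the past of $\Lambda$CDM avoids it. In our solutions, the expansion is steered by gravitational waves that reach the 4d Universe from the extra dimensions.

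Without warping the agreement stops at second order in the redshift, whatever the internal geometry. The round spheres of \cite{villani} approach the best that a flat unwarped model can do, and this still falls short of $\Lambda$CDM.

We have not treated spatial curvature, and we reach any finite redshift but not the Big Bang itself. The dust near the observers fills a thin tube, while the surrounding wave region has cosmological size. Whether an exact imitation is compatible with small extra dimensions, or with the observed growth of structure, remains open.

\begin{thebibliography}{99}
\bibitem{planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{review} E. J. Copeland, M. Sami and S. Tsujikawa, Int. J. Mod. Phys. D \textbf{15}, 1753 (2006).
\bibitem{gu} J.-A. Gu and W.-Y. P. Hwang, Phys. Rev. D \textbf{66}, 024003 (2002), arXiv:astro-ph/0112565.
\bibitem{cline} J. M. Cline and J. Vinet, arXiv:hep-ph/0211284.
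\bibitem{pahwa} I. Pahwa, D. Choudhury and T. R. Seshadri, arXiv:1104.1925.
\bibitem{akarsu} \"O. Akarsu and T. Dereli, arXiv:1201.4545.
\bibitem{villani} M. Villani, \emph{Cosmological extra dimensions can mimic dark energy}, arXiv:2609.08294.
\bibitem{villani2} M. Villani, arXiv:2609.36943.
\bibitem{tw} P. K. Townsend and M. N. R. Wohlfarth, Phys. Rev. Lett. \textbf{91}, 061302 (2003), arXiv:hep-th/0303097.
\bibitem{sw} P. J. Steinhardt and D. Wesley, Phys. Rev. D \textbf{79}, 104026 (2009), arXiv:0811.1614.
\bibitem{rt} J. G. Russo and P. K. Townsend, JHEP \textbf{06}, 097 (2019), arXiv:1904.11967.
\bibitem{tonioni} F. Tonioni, arXiv:2610.22506.
\bibitem{string} F. Niedermann, R. Schneider, S. Hofmann and J. Khoury, \emph{The Universe as a cosmic string}, arXiv:1410.0700.
\bibitem{er} A. Einstein and N. Rosen, J. Franklin Inst. \textbf{223}, 43 (1937).
\bibitem{seahra} S. S. Seahra and P. S. Wesson, arXiv:gr-qc/0302015.
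\bibitem{mhe} N. Mustapha, C. Hellaby and G. F. R. Ellis, Mon. Not. R. Astron. Soc. \textbf{292}, 817 (1997).
\bibitem{os} J. R. Oppenheimer and H. Snyder, Phys. Rev. \textbf{56}, 455 (1939).
\bibitem{witt} D. M. Witt, Phys. Rev. Lett. \textbf{57}, 1386 (1986).
\bibitem{cbf} Y. Choquet-Bruhat and H. Friedrich, Class. Quantum Grav. \textbf{23}, 5941 (2006), arXiv:gr-qc/0605096.
\bibitem{visser} M. Visser, Class. Quantum Grav. \textbf{21}, 2603 (2004).
\end{thebibliography}

\end{document}
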